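# A short proof that commensurate port-Hamiltonian systems have port-Hamiltonian zero dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacob, Morris and Zwart proved that the zero dynamics of a port-Hamiltonian system with commensurate wave speeds form a well-posed port-Hamiltonian system. They gave one proof for constant speed and another for variable speed with one input and one output. We replace both by a single short argument: take the smallest subspace containing the values of a zero-output solution, and count dimensions. The proof uses only characteristics and elementary linear algebra. It allows measurable speeds and any numbers of inputs and outputs.

## 1. Known results and what is new

The theorem is due to Jacob, Morris and Zwart [1], following their conference paper [2]. Our numbering and comparison refer to the arXiv version of [1], which contains two forms of the theorem with separate proofs.

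* **Constant speed, several inputs and outputs** [1, Theorems 3.3 and 3.5]. The equation is solved by characteristics and rewritten as a discrete-time system with $L^2$-valued states. Geometric control theory [5] supplies an output-nulling subspace and a feedback. The closed loop is translated back into an overdetermined boundary condition. This is restricted and projected so that the well-posedness theorem of [4] applies.
* **Variable speed, one input and one output, nonzero transfer function** [1, Theorem 4.2]. State components are eliminated one at a time. Each step uses row and column operations, a Schur complement and a change of variables, and an analyticity argument shows that the next step is possible. This proof also shows that the reduced system contains *every* zero-output trajectory, which the first does not address.

Hastir, Jacob and Zwart [3] later extended the discrete-time representation to variable speed, for use in optimal control. We know of no later simplification of the proofs in [1].

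**What is new** is one proof of both forms, given in Section 4. It needs no discrete-time control system, feedback theorem, general well-posedness theorem, canonical form or induction on the number of components. The reduced boundary condition appears already solved for the incoming wave, so no boundary matrix has to be made invertible. The elimination procedure is replaced by the inequality $\dim EV\ge\dim V$. As a by-product, [1, Theorem 4.2] extends to all systems whose transfer function is injective at some point, and this condition is necessary.

The ingredients are classical. The subspace $V$ below is the limit of a Wong sequence of a matrix pencil [6, 7, 8], and it appears in that form in [1, Theorem 3.4]. Defining $A$ on a basis is a standard device of geometric control [5]. Injectivity of $E$ on $V$ is familiar for regular pencils [7]. Our proof of the theorem assumes no result from these sources.

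## 2. The theorem

Let $\lambda:(0,1)\to(0,\infty)$ satisfy $\lambda,1/\lambda\in L^\infty$. On the state space $L^2(0,1;\mathbb C^n)$ consider

$$
\begin{aligned}
\partial_t z&=-\partial_\zeta(\lambda z),\qquad z(\cdot,0)=z_0,\\
0&=K_0\,(\lambda z)(0,t)+L_0\,(\lambda z)(1,t),\\
u(t)&=K_u\,(\lambda z)(0,t)+L_u\,(\lambda z)(1,t),\\
y(t)&=K_y\,(\lambda z)(0,t)+L_y\,(\lambda z)(1,t).
\end{aligned}\tag{1}
$$

This is the port-Hamiltonian system $\partial_tz=P_1\partial_\zeta(\mathcal Hz)$ with $P_1=-I$ and $\mathcal H=\lambda I$. The input $u$ and the output $y$ have arbitrary finite dimensions. Put

$$
K=\begin{bmatrix}K_0\\K_u\end{bmatrix},\quad
L=\begin{bmatrix}L_0\\L_u\end{bmatrix},\quad
E=\begin{bmatrix}K_0\\K_y\end{bmatrix},\quad
F=-\begin{bmatrix}L_0\\L_y\end{bmatrix}.
$$

As throughout [1], we assume that $K$ is an invertible $n\times n$ matrix. After absorbing constant factors into the matrices, (1) includes the systems of both [1, §3] and [1, §4]. Systems with different but commensurate speeds reduce to (1), as we check in Section 3.

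Let $G$ be the transfer function of (1). Let $V^*$ be the set of initial states $z_0$ for which some input $u\in L^2_{\rm loc}([0,\infty))$ gives $y=0$.

Define $V$ to be the sum of all subspaces $W\subseteq\mathbb C^n$ with $FW\subseteq EW$. Then $FV\subseteq EV$. For each vector $v$ in a basis of $V$, choose $Av\in V$ with $EAv=Fv$. This defines a linear map

$$
A:V\to V,\qquad EAv=Fv\quad(v\in V).\tag{2}
$$

**Theorem.**

**(a)** $V^*=L^2(0,1;V)$.

**(b)** *The system*

$$
\begin{aligned}
\partial_tz&=-\partial_\zeta(\lambda z),\\
(\lambda z)(0,t)&=A\,(\lambda z)(1,t),\\
u(t)&=(K_uA+L_u)\,(\lambda z)(1,t),
\end{aligned}\tag{3}
$$

*with no input and with output $u$, is a well-posed port-Hamiltonian system on $V^*$. Each of its trajectories $(z,u)$ solves (1) with $y=0$.*

**(c)** *If $G(s)$ is injective for some $s$, then every trajectory of (1) with $y=0$ is a trajectory of (3).*

Parts (a) and (b) give [1, Theorems 3.3 and 3.5], now for variable speed. Section 5 identifies $V$ with the subspace used there. For one input and one output, the hypothesis of (c) says $G\not\equiv0$. We then obtain [1, Theorem 4.2], with $k=\dim V$, $K_w=I$ and $L_w=-A$ in its notation.

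Without the hypothesis of (c), the zeroing input is not unique. Then (3) selects one, just as the choice of a feedback does in [1, Theorem 3.5].

## 3. Characteristics

This section is standard; compare [1, §3] and [3]. We include it to make the proof self-contained.

**Solutions.** Put

$$
\tau(\zeta)=\int_\zeta^1\frac{d\eta}{\lambda(\eta)},\qquad p=\tau(0).
$$

The map $\tau:[0,1]\to[0,p]$ is bi-Lipschitz. The substitution $\lambda(\zeta)z(\zeta,t)=g(\tau(\zeta),t)$ is therefore an isomorphism of $L^2$ spaces. It turns the differential equation into $\partial_tg(\theta,t)=\partial_\theta g(\theta,t)$. Hence

$$
\lambda(\zeta)z(\zeta,t)=f(t+\tau(\zeta))\tag{4}
$$

for a function $f$ on $[0,\infty)$, which we call the *profile*. Prescribing $z_0$ is the same as prescribing $f$ on $(0,p)$. The boundary equations become

$$
\begin{aligned}
0&=K_0f(t+p)+L_0f(t),\\
u(t)&=K_uf(t+p)+L_uf(t),\\
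y(t)&=K_yf(t+p)+L_yf(t).
\end{aligned}\tag{5}
$$

Since $K$ is invertible, the first two equations express $f(t+p)$ linearly in terms of $f(t)$ and $u(t)$. They determine $f$ on successive intervals of length $p$, and

$$
\|f\|_{L^2(0,T+p)}\le C_T\bigl(\|z_0\|+\|u\|_{L^2(0,T)}\bigr).
$$

By (4) and (5), $z\in C([0,T];L^2)$ and $y\in L^2(0,T)$ depend continuously on $(z_0,u)$.

If $f|_{(0,p)}$ and $u$ are smooth and compactly supported in $(0,p)$ and $(0,\infty)$, then $f$ is smooth and (4) is the classical solution. Such data are dense. Thus **(1) is well-posed, and its mild solutions are exactly those given by (4) and (5) with $f\in L^2_{\rm loc}([0,\infty);\mathbb C^n)$.** Identities between functions are understood almost everywhere.

**The transfer function.** Insert $f(t)=e^{st}v$ in (5) and write $\mu=e^{sp}$. Whenever $\mu K+L$ is invertible, in particular for large $\operatorname{Re}s$, we get

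$$
G(s)=(\mu K_y+L_y)(\mu K+L)^{-1}\begin{bmatrix}0\\I\end{bmatrix}.
$$

The matrices $\mu E-F$ and $\mu K+L$ have the same first block row, so

$$
(\mu E-F)(\mu K+L)^{-1}=\begin{bmatrix}I&0\\ *&G(s)\end{bmatrix}.\tag{6}
$$

Thus $G(s)$ is injective if and only if $\mu E-F$ is injective.

**Commensurate speeds.** The commensurate systems of [1, §3] have the diagonal form $\partial_tz_i=\pm\partial_\zeta(\lambda_iz_i)$. Their travel times are $\int_0^1d\zeta/\lambda_i=m_ip$, for some $p>0$ and positive integers $m_i$. The boundary equations are as in (1), with $K,K_y$ acting on the incoming values of the $\lambda_iz_i$ and $L,L_y$ on the outgoing ones.

Reflect $\zeta\mapsto1-\zeta$ in each component with a plus sign. By (4), component $i$ then has a profile $f_i$, with incoming value $f_i(t+m_ip)$ and outgoing value $f_i(t)$. Put $f_{i,j}(t)=f_i(t+jp)$ for $0\le j<m_i$. The incoming and outgoing values become $f_{i,m_i-1}(t+p)$ and $f_{i,0}(t)$. A family $(f_{i,j})$ arises in this way exactly when

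$$
f_{i,j}(t+p)-f_{i,j+1}(t)=0\qquad(0\le j<m_i-1).
$$

Add these equations to the homogeneous boundary conditions. The result has the form (5), with the same $u$ and $y$. Up to permutations, its matrix $K$ is $\operatorname{diag}(K,I)$, which is invertible. On states we have only cut each interval $(0,m_ip)$ into $m_i$ pieces. The system is therefore isomorphic to one of the form (1), with $\lambda=1/p$.

## 4. Proof of the theorem

By (5), the trajectories with $y=0$ correspond exactly to the profiles satisfying

$$
Ef(t+p)=Ff(t)\qquad\text{for almost every }t>0.\tag{7}
$$

The middle equation of (5) merely says what the input is.

**Step 1: every solution of (7) takes values in $V$.** Let $W\subseteq\mathbb C^n$ be a subspace of least dimension that contains $f(t)$ for almost every $t$. Since $Ff(t)=Ef(t+p)\in EW$, the subspace

$$
\{v\in W: Fv\in EW\}
$$

also contains $f(t)$ for almost every $t$. By minimality it equals $W$. Thus $FW\subseteq EW$, and so $W\subseteq V$. By (4), this proves $V^*\subseteq L^2(0,1;V)$.

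**Step 2: every $V$-valued initial state occurs.** In a basis of $V$, system (3) has the form (1) with no input, $K=I$ and $L=-A$. So it is a port-Hamiltonian system on $L^2(0,1;V)$, and it is well-posed by Section 3. Its profiles are the $V$-valued solutions of

$$
f(t+p)=Af(t).\tag{8}
$$

Applying $E$ to (8) gives (7), by (2). The corresponding input in (5) is $(K_uA+L_u)f(t)$, as stated in (3). Hence $L^2(0,1;V)\subseteq V^*$, and (a) and (b) are proved.

**Step 3: under the hypothesis of (c), there are no other solutions.** By (6), $\mu E-F$ is injective for some $\mu$. It maps $V$ into $EV$, so $\dim EV\ge\dim V$. Hence $E$ is injective on $V$. If $f$ solves (7), then $f$ is $V$-valued by Step 1, and

$$
Ef(t+p)=Ff(t)=EAf(t).
$$

Cancelling $E$ gives (8). This proves (c). $\qquad\blacksquare$

## 5. Complements

The proof above does not use this section. Here we recover the accompanying results of [1] and show that (c) is sharp.

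**Computing $V$.** Put $V_0=\mathbb C^n$ and $V_{j+1}=\{v\in V_j:Fv\in EV_j\}$. By induction, each $V_j$ contains $V$. The sequence decreases and is constant once two consecutive terms agree, so $V_{n+1}=V_n$. Thus $FV_n\subseteq EV_n$, and $V=V_n$.

Also, $V$ is the set of initial terms of sequences with $Ev_{j+1}=Fv_j$ for all $j\ge0$. Indeed, the span $W$ of such a sequence satisfies $FW\subseteq EW$. Conversely, for $v_0\in V$ we may take $v_j=A^jv_0$. These sequences are the zero-output state sequences of the discrete-time version of (5). So $V$ is the space $V_d^*$ of [1], and we have proved [1, Theorem 3.4].

**A closed formula.** Suppose $G(s)$ is square and invertible for some $s$. Put $\mu=e^{sp}$ and $M=(\mu E-F)^{-1}E$. Then

$$
V=\operatorname{ran}M^n,\qquad A=\mu I-(M|_V)^{-1}.
$$

To see this, note that $FW\subseteq EW$ is equivalent to $(\mu E-F)W\subseteq EW$, and hence to $W\subseteq MW$. Every such $W$ lies in $\operatorname{ran}M^n$, and $M$ maps $\operatorname{ran}M^n$ onto itself. This identifies $V$. By (2), $M(\mu I-A)=I$ on $V$, which identifies $A$.

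These formulas give in closed form what the elimination algorithm of [1, §5] computes. The matrix $M$ is the one used for singular differential equations by Campbell, Meyer and Rose [9].

**The hypothesis of (c) is necessary.** Suppose that (3) gives every zero-output trajectory. Let $v\in V$ with $Ev=0$. Define $f=0$ on $(0,p)$ and $f=A^{j-1}v$ on $(jp,(j+1)p)$ for $j\ge1$. This profile satisfies (7), hence (8), so $v=0$. Thus $E$ is injective on $V$.

Any vector with $Fv=\mu Ev$ lies in $V$, by the definition of $V$. Together with (2), this gives

$$
\ker(\mu E-F)=\ker(\mu I-A)\qquad(\mu\in\mathbb C).\tag{9}
$$

By (6), $G(s)$ is therefore injective for all large $\operatorname{Re}s$.

**Invariant zeros.** These are the numbers $s$ for which (7) has a solution $e^{st}v$ with $v\ne0$. Under the hypothesis of (c), equation (9) shows that they are exactly the $s$ for which $e^{sp}$ is an eigenvalue of $A$. In particular their real parts are bounded above, which is [1, Corollary 4.3].

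**Invertible feedthrough.** A separate result, [1, Theorem 2.5], does not assume commensurability. It concerns well-posed port-Hamiltonian systems with equally many inputs and outputs, for which $P_1\mathcal H$ has a continuously differentiable diagonalization. It says that the zero dynamics are well-posed on the whole state space exactly when the feedthrough $D$, given by $K_yK^{-1}=[\,*\ \ D\,]$, is invertible.

As in [1], this follows from the criterion of [4]: a system with such a diagonalization is well-posed exactly when the square matrix multiplying the incoming boundary values is invertible. Setting $y=0$ replaces that matrix $K$ by $E$, and

$$
EK^{-1}=\begin{bmatrix}I&0\\ *&D\end{bmatrix}.
$$

So $E$ is invertible exactly when $D$ is. We claim no novelty for this last argument.

## References

1. B. Jacob, K. A. Morris and H. Zwart, *Zero dynamics for port-Hamiltonian systems*, arXiv:1711.07020 (2017). Journal version: *Zero dynamics for networks of waves*, Automatica 103 (2019), doi:10.1016/j.automatica.2019.02.010.
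2. B. Jacob, K. A. Morris and H. Zwart, *Zero dynamics for waves on networks*, IFAC-PapersOnLine 48 (2015).
3. A. Hastir, B. Jacob and H. Zwart, *Linear-Quadratic optimal control for boundary controlled networks of waves*, arXiv:2402.13706 (2024).
4. H. Zwart, Y. Le Gorrec, B. Maschke and J. Villegas, *Well-posedness and regularity of hyperbolic boundary control systems on a one-dimensional spatial domain*, ESAIM Control Optim. Calc. Var. 16 (2010), 1077–1093.
5. W. M. Wonham, *Linear Multivariable Control: A Geometric Approach*, 3rd ed., Springer, 1985.
6. K.-T. Wong, *The eigenvalue problem $\lambda Tx+Sx$*, J. Differential Equations 16 (1974), 270–280.
7. T. Berger, A. Ilchmann and S. Trenn, *The quasi-Weierstraß form for regular matrix pencils*, Linear Algebra Appl. 436 (2012), 4052–4069.
8. T. Berger and S. Trenn, *The quasi-Kronecker form for matrix pencils*, SIAM J. Matrix Anal. Appl. 33 (2012), 336–368.
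9. S. L. Campbell, C. D. Meyer and N. J. Rose, *Applications of the Drazin inverse to linear systems of differential equations with singular constant coefficients*, SIAM J. Appl. Math. 31 (1976), 411–425.
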